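# One non-exceptional orbit determines a rational polygon: a short proof, and a correction for right-angled tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok and Troubetzkoy showed that the cyclic order of the footpoints of one uniquely ergodic billiard orbit determines a rational, not right-angled, polygon up to similarity. We give a short proof that ends in linear algebra and never computes an angle. One further lemma removes unique ergodicity, which answers their question for these polygons. For right-angled polygons the original statement is false: an L-shaped table can be order equivalent to an irrational octagon. We determine exactly when the statement holds in that case.

## 1. The theorem

A *polygon* is a compact plane region bounded by a simple closed polygonal line. It need not be convex, and its corners have angles different from $\pi$. A *chord* is a segment whose ends lie on the boundary and whose other points lie in the interior. Directions are unit vectors.

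Let $(u_n)_{n\ge0}$ and $(v_n)_{n\ge0}$ be orbits of the billiard maps $T$ and $S$ of polygons $P$ and $Q$, with footpoints $x_n$ and $y_n$. Following [1], write $(P,u_0)\approx(Q,v_0)$, and say the polygons are *order equivalent*, if both sequences of footpoints are dense in the boundary and they have the same counterclockwise cyclic order. An order-preserving bijection between dense subsets of circles extends to the circles. So there is an orientation-preserving homeomorphism
$$\phi:\partial P\to\partial Q,\qquad \phi(x_n)=y_n .$$

Let $\Theta$ be the orbit of the direction of $u_0$ under the group generated by the linear parts of the reflections in the sides of $P$. A *generalized diagonal* is a side, or a trajectory from a corner to a corner. The point $u_0$ is *non-exceptional* if no generalized diagonal has a direction in $\Theta$.

The polygon $P$ is *rational* if its angles are $\pi m_i/n_i$, with the fractions in lowest terms. We then put $N=\operatorname{lcm}(n_i)\ge2$. Thus $N=2$ means that $P$ is *right-angled*: all its angles are $\pi/2$ or $3\pi/2$. A non-exceptional $u_0$ is *generic* if its orbit is bi-infinite and $T$, restricted to the directions $\Theta$, has only one invariant probability measure.

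### Previous results

The main results stated by Bobok and Troubetzkoy [1] are the following, for $P$ rational. Statement numbers refer to the arXiv version.

1. If $u_0$ is non-exceptional, then $Q$ is rational, $v_0$ is non-exceptional, and $\phi$ matches the corners and their angles (Theorem 4.2, Proposition 5.1).
2. If $u_0$ is generic, then $Q$ is similar to $P$ when $N\ge3$. When $N=2$, it is obtained from $P$ by scaling the two side directions and applying a rigid motion (Theorem 5.3).

They ask whether "generic" can be weakened to "non-exceptional" (Question 2). Their later papers [2, 3] treat other equivalence relations by extending the same method, and their single-orbit similarity theorems for general polygons still assume genericity. The rigidity results of [4, 5] start from the bounce sequences of all orbits.

### Results

**Theorem.** *Let $(P,u_0)\approx(Q,v_0)$, with $P$ rational.*

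**A.** *If $N\ge3$ and $u_0$ is non-exceptional, then $\phi$ is the restriction of a similarity.*

**B.** *If $N=2$ and $u_0$ is non-exceptional, the following are equivalent:*

- *(a) $\phi$ maps non-corners to non-corners;*
- *(b) $Q$ is right-angled;*
- *(c) $v_0$ is non-exceptional.*

*When they hold, $\phi$ matches the corners and their angles. If moreover $u_0$ is generic, then $\phi$ is a scaling of the two side directions followed by a rigid motion.*

**C.** *If $v_0$ is non-exceptional, then $Q$ is rational. No hypothesis on $u_0$ is needed.*

**D.** *The conditions in B can fail. There is an example in which $P$ is L-shaped, $u_0$ is generic, and $Q$ is an irrational octagon.*

For $N\ge3$, part A contains both statements of [1] and answers their Question 2. For $N=2$, part D shows that both statements are false as written. Part B is the best possible repair, because (c) is part of the conclusion of statement 1 and (b) is part of the conclusion of statement 2. Part C is the first item of the summary theorem [1, Theorem 6.1].

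The items of that summary on triangles and regular polygons follow from A. Rational triangles and regular polygons other than the square have $N\ge3$. In a regular polygon every infinite exceptional orbit is periodic [9], so an orbit with dense footpoints is automatically non-exceptional.

### What is simpler

We keep two ideas of [1]: parallel beams correspond to parallel beams, and their widths give an invariant measure.

The proof in [1] obtains the first from a study of Dini derivatives and crossing points. It then proves that $Q$ is rational through an auxiliary interval exchange. Next it compares the gluings of two translation surfaces to recover the numerator and denominator of each angle. Only then does it compare lengths.

Here one inequality gives the parallel beams, and the rationality and angle arguments are not needed. The similarity theorem of [1] is proved completely in Sections 3 and 4. Section 5 removes genericity, and Sections 6 and 7 prove B, C and D.

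## 2. Standard facts

At a non-corner $x\in\partial P$, let $t(x)$ be the counterclockwise unit tangent and $R_x$ the linear reflection fixing it. A direction $\theta$ is *inward* at $x$ if $\det(t(x),\theta)>0$, and *outward* if this determinant is negative.

In Sections 3–5, $P$ is rational and $u_0$ is non-exceptional. We use these classical facts; see [6] and [7, §14.5].

**(F1)** The set $\Theta$ has $2N$ elements. At each non-corner, $N$ are inward and $N$ are outward. The space
$$X=\{(x,\theta): x\text{ a non-corner},\ \theta\in\Theta\text{ inward at }x\}$$
is a finite union of intervals. Up to finite sets, $T$ is a piecewise affine bijection of $X$ with finitely many pieces. It preserves $d\mu=\det(t(x),\theta)\,ds$, where $s$ is arc length.

**(F2)** Every infinite forward orbit is dense in $X$. For each open interval $B\subset X$ there is an $n$ such that all but finitely many points of $X$ enter $B$ within $n$ steps.

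The next fact is used only for part C.

**(F3)** In a rational polygon, the closure of any infinite non-periodic forward orbit is a finite union of nondegenerate intervals $I\times\{\theta\}$.

## 3. Parallel beams stay parallel

Call $x\in\partial P$ *marked* if $x$ or $\phi(x)$ is a corner. For unmarked $x$, let $t^*(x)$ and $R^*_x$ be the tangent and the reflection of $Q$ at $\phi(x)$.

Given $\theta\in\Theta$ and a non-corner $x$, exactly one chord $ab$ with direction $\theta$ begins or ends at $x$. Put
$$g_\theta(x)=\frac{\phi(b)-\phi(a)}{|\phi(b)-\phi(a)|}.$$
Since $\phi$ is a homeomorphism,
$$g_\theta\text{ is continuous at }x\text{ if the other end of this chord is not a corner of }P.\tag{1}$$

For $u=(x,\theta)\in X$ write $g(u)=g_\theta(x)$ and $\Phi(u)=(\phi(x),g(u))$. Then $\Phi(u_n)=v_n$.

Remove from $X$ the finitely many points whose chord has a marked end, and call the remaining open intervals *beams*. For an interval $U=I\times\{\theta\}$, let $\ell(U)$ be the length of $\phi(I)$. This defines a finite non-atomic measure $\ell$ on $X$.

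**Lemma 1.** *The function $g$ is constant on every beam $J$.*

*Proof.* Let $L_n$ be the infimum of the lengths of trajectories in $Q$ made of $n$ chords. A sufficiently short trajectory meets at most two sides, and they are adjacent. Unfolding the wedge between them, of angle $\alpha$, shows that it has at most $1+\pi/\alpha$ bounces. Hence $L_n\to\infty$.

Fix $n$. Cut $J$ at the finitely many points whose orbit reaches a marked point within $n$ steps, and let $U$ be one of the resulting intervals. If $u_k,u_l\in U$, then $v_k$ and $v_l$ hit the same sides of $Q$ for $n$ steps.

Unfold these two trajectories together. They become segments with directions $g(u_k),g(u_l)$ and lengths $L,L'\ge L_n$. Their initial points are at most $\ell(U)$ apart, and their terminal points are at most $\ell(T^nU)$ apart. Therefore
$$L_n\,|g(u_k)-g(u_l)|\le |Lg(u_k)-L'g(u_l)|\le \ell(U)+\ell(T^nU).$$
The first inequality follows from $|Le-L'e'|^2=(L-L')^2+LL'|e-e'|^2$ for unit vectors $e,e'$.

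The orbit is dense and $g$ is continuous on $J$, so we can sum these bounds over $U$. The intervals $U$ are disjoint, and so are the intervals $T^nU$. Thus the oscillation of $g$ on $J$ is at most $2\ell(X)/L_n$, which tends to $0$. ∎

So each $g_\theta$ is a step function on $\partial P$ with finitely many steps. In particular, it is constant near any point at which it is continuous.

As $ab$ runs through the chords of a beam, the segments $\phi(a)\phi(b)$ are parallel, and a dense family of them are chords of the orbit of $v_0$. Their interiors therefore sweep out an open subset of $Q$, so all of them are chords. By density, $\Phi T=S\Phi$ off a finite set. Hence, for all but finitely many $x$ and all $\theta\in\Theta$,
$$g_{R_x\theta}(x)=R^*_x\,g_\theta(x).\tag{2}$$
A chord is determined by its direction and its initial (or terminal) point, and $\phi$ is injective. So, again for all but finitely many $x$,
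$$\theta\mapsto g_\theta(x)\text{ is injective and preserves being inward or outward.}\tag{3}$$

Define a measure on $X$ by $d\nu=\det(t^*(x),g_\theta(x))\,d\ell$. For an interval $U$ in a beam, $\mu(U)$ is the width of the strip swept out by its chords, and $\nu(U)$ is the width of the corresponding strip in $Q$. Reflection preserves width, so $\nu$ is $T$-invariant. **If $u_0$ is generic**, it follows that
$$\nu=c\mu\quad\text{for a constant }c>0.\tag{W}$$

## 4. Proportional widths force an affine map

Suppose (W) holds. Then $\phi$ is piecewise affine, and its derivative $w=d\phi/ds$ satisfies
$$\det(w(x),g_\theta(x))=c\,\det(t(x),\theta)\qquad(\theta\in\Theta)\tag{4}$$
for all but finitely many $x$. For inward $\theta$ this is a restatement of (W). For outward $\theta$ it follows from (2), since reflection changes the sign of both sides.

**Lemma 2.** *If $N\ge3$ and (W) holds, then $\phi$ maps non-corners to non-corners.*

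*Proof.* Let $z$ be a non-corner and let $\theta\in\Theta$ be inward at $z$. The chords at $z$ with directions $R_z\theta$ and $\theta$ form a trajectory, so their far ends are not both corners. By (1), one of $g_\theta$ and $g_{R_z\theta}$ is constant near $z$.

There are $N\ge3$ choices of $\theta$. So there are distinct $\theta_1,\theta_2\in\Theta$, both inward or both outward, such that $g_{\theta_1}$ and $g_{\theta_2}$ are constant near $z$. By (3), these two vectors are not parallel. The two corresponding equations (4) then determine $w$, which is therefore the same on both sides of $z$. ∎

The next lemma does not use (W).

**Lemma 3.** *If $\phi$ maps non-corners to non-corners, then each $g_\theta$ equals a constant $\sigma(\theta)$ off a finite set.*

*Proof.* Cut $P$ along the chords of direction $\theta$ that have a corner as an end. The pieces are swept out by the beams of direction $\theta$, so $g_\theta$ has one value on each piece.

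Take a cutting chord. As there is no generalized diagonal, its other end $z$ is not a corner. For the same reason, the far end of the chord at $z$ with direction $R_z\theta$ is not a corner. So $g_{R_z\theta}$ is constant near $z$, by (1). The reflection $R^*_x$ is constant near $z$ by hypothesis.

By (2), $g_\theta$ has the same value on both sides of $z$, that is, on the two pieces adjacent to the cut. Since the interior of $P$ is connected, all the values agree. ∎

**Proposition 4.** *Suppose (W) holds and $\phi$ maps non-corners to non-corners. Then $\phi$ is a similarity if $N\ge3$. If $N=2$, it is a scaling of the two side directions followed by a rigid motion.*

*Proof.* By Lemma 3, equation (4) becomes
$$\det(w(x),\sigma(\theta))=c\det(t(x),\theta).$$
Choose two points where this holds and the tangents are not parallel. Let $A$ be the linear map with $At(x)=w(x)$ at these two points. By linearity,
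$$\det(A\xi,\sigma(\theta))=c\det(\xi,\theta)\qquad(\xi\in\mathbb R^2,\ \theta\in\Theta).$$
Since $\Theta$ spans the plane, $A$ is invertible. The identity then gives
$$\sigma(\theta)=\frac{c}{\det A}\,A\theta .$$
So $\sigma(\Theta)$ spans the plane too, and the first two displays give $w(x)=At(x)$ for all but finitely many $x$. Hence $\phi(x)=Ax+b$ for a fixed vector $b$. Also $\det A>0$, because $\phi$ preserves orientation.

Each $\sigma(\theta)$ is a unit vector, so $|A\theta|$ has a common value $\rho$ for all $\theta\in\Theta$.

If $N\ge3$, the quadratic form $|A\xi|^2-\rho^2|\xi|^2$ vanishes on at least three lines. It is therefore zero, and $A$ is a similarity.

If $N=2$, then $\Theta=\{\pm\theta,\pm\theta'\}$ and the sides of $P$ are parallel to $\theta\pm\theta'$. The equality $|A\theta|=|A\theta'|$ says that $A$ maps these two directions to perpendicular directions, as required. ∎

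Lemma 2 and Proposition 4 prove the similarity theorem of [1], that is, part A for generic $u_0$.

## 5. Genericity is unnecessary when $N\ge3$

With the next lemma, Lemma 2 and Proposition 4 prove part A in full. The lemma is related to the uniqueness of constant-slope models of interval maps [10], but the proof is direct.

**Lemma 5.** *If $N\ge3$, then (W) holds for every non-exceptional $u_0$.*

*Proof.* On a given side, at most two inward directions share a value of $\det(t,\theta)$. So there are inward $\theta,\theta'\in\Theta$ with $\det(t,\theta)>\det(t,\theta')$. Choose an open interval $I$ of unmarked points in this side on which $g_\theta$ and $g_{\theta'}$ are constant.

For $x\in I$, let $(F(x),\theta')$ be the first visit of $(x,\theta)$ to $I\times\{\theta'\}$. By (F2), $I$ splits, apart from finitely many points, into finitely many open intervals on which the time of this visit is constant and $F$ is affine. Call them *pieces*.

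Let $m_1(U)$ be the length of $U$ and $m_2(U)$ the length of $\phi(U)$. For every interval $U$ inside a piece, invariance of $\mu$ and $\nu$ gives
$$m_i(FU)=\lambda_i\,m_i(U),\qquad 
\lambda_1=\frac{\det(t,\theta)}{\det(t,\theta')}>1,\qquad 
\lambda_2=\frac{\det(t^*,g_\theta)}{\det(t^*,g_{\theta'})}>0 .$$
Replace $F$ by an iterate, with its own pieces and constants, and exchange the indices if necessary. We may then assume $\lambda_1>2$ and $\lambda_1\ge\lambda_2$.

Let $\delta$ be the length of the shortest piece. By compactness, the ratio $m_1(U)/m_2(U)$ has a maximum $C$ over the intervals $U\subset I$ of length at least $\delta$. Let $U_0$ attain it, and put
$$E=\sup\{m_1(U)-Cm_2(U): U\subset I\text{ an interval}\}\in[0,\infty).$$
If $U$ lies in a piece, then
$$m_1(U)-Cm_2(U)=\frac{m_1(FU)}{\lambda_1}-\frac{Cm_2(FU)}{\lambda_2}\le\frac{E}{\lambda_1}.$$
An interval shorter than $\delta$ meets at most two pieces, and any other interval contributes at most $0$ to the supremum. Hence $E\le 2E/\lambda_1$, and so $E=0$.

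Thus $Cm_2-m_1$ is a nonnegative measure, and it gives $U_0$ mass zero. So $m_1=Cm_2$ as measures on $U_0$. It follows that $\nu=c\mu$ on $U_0\times\{\theta\}$ for some $c>0$. By (F2) and invariance, $\nu=c\mu$ on all of $X$. ∎

## 6. Parts C and B

### Proof of C

The orbit of $u_0$ has dense footpoints, so it is not periodic. By (F3), its closure is a finite union of intervals. The proof of Lemma 1, and the observation that image segments are chords, apply with this union in place of $X$.

So, up to finite sets, the closure of the orbit of $v_0$ is a finite union $Y$ of intervals of parallel chords of $Q$. The orbit of $v_1$ is also dense in $Y$, so $S(Y)=Y$ up to finite sets.

Call an oriented chord of $Q$ a *frontier chord* if the nearby parallel chords belong to $Y$ on exactly one side of it. There are finitely many frontier chords. By invariance of $Y$, the successor and predecessor of a frontier chord, when defined, are frontier chords. So each frontier chord lies on a generalized diagonal or on a periodic orbit.

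The first case is excluded because $v_0$ is non-exceptional. In the second case the nearby parallel orbits are periodic too, and one of them would be the orbit of $v_0$, which is impossible. Hence there are no frontier chords.

The interior of $Q$ is connected. So in each direction that occurs in $Y$, all but finitely many chords of $Q$ belong to $Y$. The finite set of these directions is therefore invariant under reflection in every side. Thus the reflections generate a finite group, and $Q$ is rational. ∎

### Proof of B

Here $\Theta=\{\pm\theta,\pm\theta'\}$, the sides of $P$ are parallel to $\theta\pm\theta'$, and $g_{-\theta}=-g_\theta$ for every direction in $\Theta$.

**(a) implies equal angles, and hence (b).** By Lemma 3 and (3), $\sigma$ extends to an invertible linear map $M$. Since $|M\theta|=|M\theta'|$, it maps the side directions to perpendicular directions.

By (2), $R^*_x=MR_xM^{-1}$, so $t^*(x)$ is parallel to $Mt(x)$. By (3), it is a positive multiple of $(\det M)Mt(x)$. Hence $t^*=Ot$ for one orthogonal map $O$. Both boundaries have total turning $+2\pi$, so $O$ is a rotation. Thus $\phi$ matches the corners and their angles.

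If $u_0$ is generic, then (W) holds, and Proposition 4 gives the last assertion of B.

**(a) implies (c).** By (2) and (3), the four directions associated with $v_0$ are $\sigma(\Theta)$, and none is parallel to a side. The map $(x,\theta)\mapsto(\phi(x),\sigma(\theta))$ is a homeomorphism of $X$ onto the corresponding space for $Q$. It conjugates $T$ to $S$ off a finite set.

In either table, the billiard map is defined at a point exactly when the chords of all other sufficiently close points end on a single side. Since $\phi$ matches the sides, the conjugacy holds everywhere and matches the domains.

In either table, a corner of angle $k\pi/2$ is the terminal point of exactly $k$ chords in the four directions. In $P$, every chord ending at a corner has an infinite past. The conjugacy maps these chords injectively to chords of $Q$ that end at corners and have an infinite past. By counting, these are all the chords ending at corners of $Q$. So $Q$ has no generalized diagonal in these directions.

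**(c) implies (b).** By part C, $Q$ is rational. If it were not right-angled, part A with the tables exchanged would make it similar to $P$, a contradiction.

**(b) implies (a).** Let $z$ be a non-corner, with inward directions $\theta_1$ and $\theta_2=-R_z\theta_1$. By the first paragraph of the proof of Lemma 2, we may assume that $g_{\theta_1}$ is constant near $z$.

Since $Q$ is right-angled, the directions of the orbit of $v_0$ lie on two lines. So by (3), $g_{\theta_1}$ determines $g_{\theta_2}$ up to sign. Two chords leaving one point are ordered in the same way as their far ends along the boundary, and $\phi$ preserves that order. Hence $\det(g_{\theta_1},g_{\theta_2})$ has the sign of $\det(\theta_1,\theta_2)$, which fixes the sign of $g_{\theta_2}$.

Thus $g_{\theta_2}$ has the same value on both sides of $z$. By (2), $R^*_xg_{\theta_1}=-g_{\theta_2}$, and a plane reflection is determined by the image of one nonzero vector. So $R^*_x$ is the same on both sides of $z$, and $\phi(z)$ is not a corner. ∎

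## 7. The counterexample

### Proof of D

Start with the table $([0,3]\times[0,1])\cup([0,1]\times[0,3])$. In a rational polygon almost every direction is uniquely ergodic [8], and only countably many are exceptional. So there is a generic orbit with slopes close to $\pm1$. Scaling one axis preserves billiard trajectories in a right-angled table, so after a slight scaling the slopes are exactly $\pm1$.

Rotate the table by $\pi/4$ so that its arms point upward, and put the reflex corner $p$ at the origin. Call this table $P$, and use coordinates $(\xi,\eta)$. The orbit now consists of horizontal and vertical chords.

The line $\eta=0$ meets the two long sides at non-corners $a=(-r,0)$ and $b=(s,0)$, with $r,s>0$. It cuts $P$ into a triangle $P_0$ below it and two arms
$$P_-\subset\{\xi\le0,\ \eta\ge0\},\qquad P_+\subset\{\xi\ge0,\ \eta\ge0\}.$$
Each arm meets the vertical axis only at $p$. For $h>0$ define
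$$f_-(\xi,\eta)=\Big(\xi,\ h+\tfrac hr\,\xi+\eta\sqrt{1+h^2/r^2}\Big),\qquad
f_+(\xi,\eta)=\Big(\xi,\ h-\tfrac hs\,\xi+\eta\sqrt{1+h^2/s^2}\Big).$$
Then $f_-(a)=a$, $f_+(b)=b$, and both maps send $p$ to $p'=(0,h)$. Let $\Delta$ be the triangle $abp'$, and put
$$Q=P_0\cup\Delta\cup f_-(P_-)\cup f_+(P_+).$$

The new arms lie on opposite sides of the vertical axis, above the lines $ap'$ and $p'b$ respectively. They meet $P_0\cup\Delta$ exactly in the segments $ap'$ and $p'b$. So $Q$ is a polygon. The identity on $P_0$ and the maps $f_\pm$ on $P_\pm$ define an orientation-preserving homeomorphism $\phi:\partial P\to\partial Q$.

We check that $(\phi(x_n))$ is the sequence of footpoints of a billiard orbit in $Q$.

- The bi-infinite orbit in $P$ avoids $a$ and $b$. Indeed, one of the two chords at each bounce is horizontal, and the horizontal chords at $a$ and $b$ end at $p$.
- A chord that lies in one of $P_0,P_-,P_+$ is mapped to a chord of $Q$. Any other chord of the orbit is vertical and crosses $ab$. Its two parts are mapped into the same vertical line, and they join across $\Delta$ to form a chord of $Q$.
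- The linear part of $f_\pm$ sends the standard basis vectors $e_1,e_2$ to vectors of equal length. So it sends the side directions $e_1\pm e_2$ to perpendicular directions. It therefore conjugates the reflection in each side to the reflection in the image side, and the law of reflection is preserved.

Thus $(P,u_0)\approx(Q,v_0)$. Put $\alpha=\arctan(h/r)$ and $\beta=\arctan(h/s)$. The polygon $Q$ has five right angles, and its angles at $a$, $b$ and $p'$ are
$$\pi+\frac\alpha2,\qquad \pi+\frac\beta2,\qquad \frac{3\pi}2-\frac{\alpha+\beta}2 .$$
So $Q$ is an octagon, and it is irrational for all but countably many $h$. ∎

The example locates the gap in [1]. The proof of Lemma 3.3 there excludes a non-corner of $P$ mapping to a corner of $Q$ by analogy with the opposite case. That argument needs the next footpoint in $P$ to vary continuously. This fails when the outgoing chord grazes a reflex corner, as it does at $a$ and $b$. Lemma 2 above closes the gap when $N\ge3$.
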